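\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Search bounds for pairs of quadratic forms]%
{Search bounds for pairs of quadratic forms and conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend Cassels' theorem on small zeros to pairs of quadratic forms over a number field. If two forms in at least nine variables, or a non-singular pair in eight variables, have a common non-trivial zero, then they have one whose height is bounded polynomially in the heights of the coefficients and the discriminant of the field. We prove the same for Ch\^atelet surfaces and other conic bundles with at most five singular fibres. The main step is a version of Salberger's construction of zero-cycles that uses lattice points in place of primes.
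\end{abstract}

\maketitle

\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction}

Let $Q$ be a quadratic form in $n$ variables with integer coefficients of size at most $H$. Cassels \cite{Cassels} showed that if $Q$ has a non-trivial integer zero then it has one of size $O(H^{(n-1)/2})$. A result of this type is called a search bound. Raghavan \cite{Raghavan} and Vaaler \cite{Vaaler} extended it to number fields. The first of the open problems in Fukshansky's survey \cite{Survey} asks for an analogue for the common zeros of two quadratic forms.

The existence of common zeros is well understood when $n$ is not too small. The Hasse principle for a non-singular pair was proved by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CTSS} for $n \ge 9$, and by Heath-Brown \cite{HB} for $n=8$. These papers give no bound for the zero. Polynomial bounds have instead come from the circle method: the work of van Ittersum \cite{vI} covers non-singular pairs over $\Q$, and needs $n \ge 13$. The asymptotic formula in \cite{LRV} reaches $n=10$, but concerns a fixed pair. Bounds for zeros over $\overline{\Q}$ are given in \cite{Qbar}.

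We use the absolute multiplicative Weil height, and write $d_k$ for the discriminant of a number field $k$. A pair of quadratic forms is {\em non-singular} if it defines a smooth complete intersection.

\begin{Theorem}
\label{thm:pairs}
Let $Q_1$ and $Q_2$ be quadratic forms in $n$ variables over a number field $k$. Suppose that $n \ge 9$, or that $n=8$ and the pair is non-singular. Let $H \ge 2$ be a bound for $|d_k|$ and for the heights of the coefficients. If $Q_1$ and $Q_2$ have a common non-trivial zero in $k^n$, then they have one of height at most $H^C$, where $C$ depends only on $n$ and $[k:\Q]$.
\end{Theorem}

Notice that for $n \ge 9$ the forms are arbitrary. The proof goes by way of conic bundles. Let $e_1,e_2,e_3 \ge 0$ be integers of the same parity, and let $(f_{ij})$ be a symmetric matrix of binary forms of degrees $(e_i+e_j)/2$ whose determinant is non-zero and squarefree. Then
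\begin{equation}
\label{eqn:cb}
\sum_{i,j=1}^3 f_{ij}(s,t) x_i x_j = 0, \qquad (s,t) \ne 0, \quad (x_1,x_2,x_3) \ne 0
\end{equation}
defines a smooth conic bundle over $\PP^1$ with $e_1+e_2+e_3$ singular geometric fibres. Taking $(e_1,e_2,e_3) = (0,0,4)$ gives the Ch\^atelet surfaces, and $(0,2,2)$ gives the quartic del Pezzo surfaces containing a conic.

\begin{Theorem}
\label{thm:conic}
Suppose that $e_1+e_2+e_3 \le 5$. Let $H \ge 2$ be a bound for $|d_k|$ and for the heights of the coefficients of the $f_{ij} \in k[s,t]$. If~\eqref{eqn:cb} has a solution over $k$, then it has one whose co-ordinates have height at most $H^C$, where $C$ depends only on $[k:\Q]$.
\end{Theorem}

In Sections~\ref{sec:approx}, \ref{sec:conic} and~\ref{sec:pairs} we
\begin{itemize}
\item satisfy local conditions at all the bad places at once by a point of polynomial height,
\item turn a rational point on a conic bundle, however large, into a point of odd degree and polynomial height, and
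\item find a soluble conic bundle of polynomial height on an intersection of two quadrics.
\end{itemize}

The qualitative outline is known. Constructing points of odd degree by interpolation is due to Salberger \cite{Salberger}; see also \cite{CTSkSD}. Looking for a form in the pencil that contains three hyperbolic planes goes back to \cite{CTSS} and \cite{HB}. Salberger showed how to exploit the resulting conic (see \cite[Proposition 5.2.6]{Harari}), and these two steps are combined in \cite{CT24}. Our contribution is the control of heights.

One step uses a compactness argument, so we do not obtain a numerical value for $C$. We also leave open the cases of Theorem~\ref{thm:pairs} with $4 \le n \le 7$, and singular pairs with $n=8$.

\subsection{Moderate quantities}
\label{sec:moderate}
The following language saves us from naming exponents.

\begin{Definition}
A positive constant is {\em moderate} if it is at most $H^{O(1)}$. An algebraic number is {\em moderate} if it has bounded degree and moderate height. A vector, matrix or system of polynomials is {\em moderate} if it has bounded size and degree and moderate coefficients. A subspace is {\em moderate} if it has a moderate basis, and a number field is {\em moderate} if it has a moderate generator.
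\end{Definition}

In each statement the bounds implicit in the conclusion depend only on those implicit in the hypotheses. Field operations, linear algebra and taking roots of polynomials all preserve moderateness. By Minkowski's theorem a field of bounded degree is moderate if and only if its discriminant is. Throughout $k$ is a moderate number field.

Absolute values are normalised to extend the usual ones on $\Q$, and vectors have the maximum norm. For $M$ a positive integer we put
\[ \rho_v(M) = \max(|M|_v,|M|_v^{-1}). \]
We write $S(M)$ for the set of places, of whichever field is under discussion, that are infinite or divide $M$. A number $x$ of bounded degree is moderate if and only if there is a moderate $M$ with $|x|_v \le \rho_v(M)$ for all $v$. In particular a non-zero moderate number is an $S(M)$-unit for some moderate $M$.

We quote two results. The first follows from \cite{Vaaler}, where the bounds are polynomial in the height of the form and the discriminant of the field.

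\begin{Theorem}
\label{thm:vaaler}
If a moderate quadratic form over a moderate number field vanishes on a subspace of dimension $m$, then it vanishes on a moderate subspace of dimension $m$.
\end{Theorem}

\begin{Theorem}
\label{thm:known}
\begin{enumerate}
\item Let $X$ be an intersection of two quadrics, or a smooth conic bundle over $\PP^1$ with at most five singular geometric fibres, over a field of characteristic $0$. If $X$ has a point over an extension of odd degree then it has a rational point.
\item A smooth conic bundle over $\PP^1_k$ with exactly four singular geometric fibres, all Galois conjugate, satisfies the Hasse principle.
\item If a non-singular pair of quadratic forms in $8$ variables over a $p$-adic field has a common non-trivial zero, then its pencil contains a non-degenerate form of Witt index at least $3$.
\end{enumerate}
\end{Theorem}

Part (i) follows from theorems of Amer, Brumer and Springer for two quadrics (see \cite[Section 2.1]{CT24}), and is proved in \cite{CTC} for conic bundles. In (ii) the Brauer--Manin obstruction is the only one by \cite{CT90}, or by \cite{Salberger} and (i). The obstruction vanishes since the singular fibres lie over a single closed point, which makes every Brauer class constant \cite[Section 11.3]{CTSk}. Part (iii) is \cite[Th\'eor\`eme 1.1]{CT24}, extending \cite[Theorem 2]{HB}.

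\section{Approximation with polynomial bounds}
\label{sec:approx}

\subsection{Points in adelic boxes}
Let $E$ be a moderate number field. We write $\|\xi\|$ for the norm of an id\`ele $\xi$, so that $\|x\|=1$ for $x \in E^\times$. The next lemma is the usual proof of strong approximation \cite[Section 15]{Global} with the constants recorded.

\begin{Lemma}
\label{lem:box}
There is a moderate $c \ge 1$ with the following property. For any ad\`ele $(a_w)$ and any id\`ele $\xi$ with $\|\xi\| \ge c$ there exists $x \in E$ with $|x-a_w|_w \le |\xi_w|_w$ for all $w$.
\end{Lemma}
\begin{proof}
Let $\eta$ be a moderate algebraic integer generating $E$. By the Chinese remainder theorem and reduction modulo $\Z[\eta]$, every ad\`ele is congruent modulo $E$ to one that is integral at the finite places and bounded by a moderate constant $c_1$ at the infinite places. Put $c = |d_E|^{1/2} c_1^{[E:\Q]}$. Minkowski's theorem gives $y \in E^\times$ with $|y|_w \le |\xi_w|_w$ for $w$ finite and $|y|_w \le |\xi_w|_w/c_1$ for $w$ infinite. We now reduce the ad\`ele $(a_w/y)$ modulo $E$ and multiply through by $y$.
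\end{proof}

\begin{Corollary}
\label{cor:approx}
Let $M$ be moderate, and for $w \in S(M)$ let $a_w \in E_w$ satisfy $|a_w|_w \le \rho_w(M)$.
\begin{enumerate}
\item For each moderate integer $T \ge cM^2$ there is a moderate $S(M)$-integer $x \in E$ with $|x-a_w|_w \le \rho_w(M)^{-1}$ for finite $w \in S(M)$, and $|x/T - a_w|_w \le M^{-1}$ for infinite $w$.
\item There is a moderate $u \in E$ with $|u-a_w|_w \le \rho_w(M)^{-1}$ for all $w \in S(M)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
(i) Put $a_w=0$ outside $S(M)$. Take $\xi_w = M$ at the finite places and $\xi_w = T/M$ at the infinite places. \\
(ii) Choose $T \equiv 1 \pmod{M^2}$ and put $u = x/T$.
\end{proof}

\subsection{Local solubility in families}
Let $F=(F_1,\ldots,F_m)$ be a system of polynomials in two sets of variables $u$ and $y$ over a local field $K$. We put
\[ \Omega(F,K) = \{ u : F(u,y) = 0 \text{ and } \rank (\partial F/\partial y)(u,y) = m \text{ for some } y \}, \]
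where $u$ and $y$ have co-ordinates in $K$. Fix $m$, the numbers of variables and a bound on the degrees, and let $b$ be the vector of coefficients of $F$.

\begin{Lemma}
\label{lem:local}
There are polynomials $\delta_1,\ldots,\delta_s \in \Z[b]$ and an integer $C$ with the following property. Let $K$ be a completion of a number field, and let $p$ be its residue characteristic, or $2$ if $K$ is archimedean. Let $R$ be the maximum of $p$ and the numbers $|\delta_j(b)|^{\pm 1}$ with $\delta_j(b) \ne 0$. If $\Omega(F,K)$ is non-empty then it contains a closed ball of radius $R^{-C}$ whose centre has norm at most $R^C$.
\end{Lemma}
\begin{proof}
List all elements of $\Z[b]$ as $\delta_1,\delta_2,\ldots$. If the lemma is false then for each $i$ there is a counterexample $(K_i,b_i,R_i)$ with $s=C=i$. Let $\Omega_i$ be the corresponding set. Let $K^*$ be a non-principal ultraproduct of the $K_i$, and let $F^*$ be the system over $K^*$ with coefficients $b^* = (b_i)$. ``Almost all'' will refer to the ultrafilter.

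Let $\OO \subset K^*$ consist of the classes of sequences with $|x_i| \le R_i^{e}$ for some $e$ independent of $i$. This is a valuation ring. Each non-zero $\delta_j(b^*)$ is a unit, so $\OO$ contains the field $\Q(b^*)$. If almost all the $K_i$ are non-archimedean then $\OO$ contains the ultraproduct of their valuation rings, which is henselian. Otherwise $K^*$ is algebraically closed, or real closed with $\OO$ convex. In each case $\OO$ is henselian. Therefore $\Q(b^*)$ lies in a subfield $\kappa \subset \OO$ that maps isomorphically onto the residue field.

The formula $\lim |x_i|^{1/\log_2 R_i}$ defines an absolute value on the residue field, and so on $\kappa$. It is non-trivial since some integer power of $p$ has absolute value between $R_i$ and $R_i^2$. Moreover $\kappa$ is complete, being a metric ultraproduct.

Let $V$ be the variety over $\kappa$ defined by $F^*=0$ and the rank condition. It has a $K^*$-point, and we claim it has a $\kappa$-point. (This is a case of a known result on large fields; see \cite{Kuhlmann}.) Indeed the $K^*$-point lies over the generic point of an integral subvariety $Z \subset V$. Let $Z'$ be a smooth projective model of $Z$. Then $Z'(\OO) = Z'(K^*) \ne \emptyset$, and so by reduction $Z'(\kappa) \ne \emptyset$. By the implicit function theorem $Z'(\kappa)$ is Zariski dense. This proves the claim.

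Let $(u,y) \in V(\kappa)$, and represent $u$ by a sequence with $|u_i| \le R_i^e$. For $i \ge e$ our assumption provides $u_i' \notin \Omega_i$ with $|u_i'-u_i| \le R_i^{-i}$. Then $u'=(u_i')$ is congruent to $u$ modulo the maximal ideal of $\OO$. By Hensel's lemma $(u',y') \in V(K^*)$ for some $y'$. Hence $u_i' \in \Omega_i$ for almost all $i$, a contradiction.
\end{proof}

For a system $F$ over $k$ we abbreviate $\Omega(F,k_v)$ as $\Omega_v$.

\begin{Proposition}
\label{prop:balls}
Let $F$ and $M_0$ be moderate, and suppose $\Omega_v \ne \emptyset$ for all $v \in S(M_0)$. Then there are a moderate vector $u_*$ over $k$ and a moderate multiple $M$ of $M_0$ such that, for all $v \in S(M_0)$,
\[ \{ u : |u-u_*|_v \le \rho_v(M)^{-1} \} \subset \Omega_v. \]
\end{Proposition}
\begin{proof}
The numbers $\delta_j(b)$ are moderate. So there is a moderate even multiple $M_1$ of $M_0$ such that, for each $v \in S(M_0)$, the quantity $R$ in Lemma~\ref{lem:local} is at most $\rho_v(M_1)$. Put $M = 2M_1^C$ and approximate the centres of the balls using Corollary~\ref{cor:approx}(ii).
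\end{proof}

\subsection{Two algebraic lemmas}

\begin{Lemma}
\label{lem:odd}
Let $X$ be an intersection of two quadrics, or a conic bundle as in Theorem~\ref{thm:conic}, with moderate equations over $k$. If $X$ has a moderate point over an extension of odd degree then it has a moderate $k$-point.
\end{Lemma}
\begin{proof}
Let $Z \to Y$ be a morphism of affine varieties over $\Q$ that is surjective on points over every field of characteristic $0$. Applying this to the function field of a component gives a section over a non-empty open set. By noetherian induction $Y$ is a finite union of locally closed sets, on each of which a section is given by fixed rational functions. So moderate $k$-points of $Y$ lift to moderate $k$-points of $Z$.

We take $Y$ to parametrise the coefficients of $X$, a monic polynomial $h$ of given odd degree, and a solution modulo $h$ in a given standard affine chart. For a conic bundle we also invert a polynomial whose non-vanishing ensures that the determinant is non-zero and squarefree. We take $Z$ to parametrise in addition a point of $X$ in one of the standard affine charts. Since $h$ always has an irreducible factor of odd degree, Theorem~\ref{thm:known}(i) gives the surjectivity. Our hypothesis gives a moderate $k$-point on one of a bounded number of such $Y$.
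\end{proof}

\begin{Lemma}
\label{lem:hilbert}
Let $\Delta$ be a moderate absolutely irreducible quartic form over $k$. There is a moderate $M_1$ such that, for each $v \notin S(M_1)$, the form $\Delta$ is $v$-integral and there are vectors $u_0,u_1$ over the residue field for which $\Delta(u_0+tu_1)$ is irreducible of degree $4$.
\end{Lemma}
\begin{proof}
Let $W$ be the variety of $(u_0,u_1,t_1,\ldots,t_4)$ where $\Delta(u_1) \ne 0$ and the $t_j$ are distinct roots of $\Delta(u_0+tu_1)$. A general plane section of $\{\Delta=0\}$ is an integral curve, and its line sections have monodromy group $S_4$ by \cite[Chapter III, \S1]{ACGH}. So $W$ is geometrically irreducible.

In the space of quartic forms over $\Z$ this property of $W$ is constructible \cite[9.7.7]{EGA}. It therefore depends only on which of finitely many fixed integer polynomials in the coefficients vanish. The non-zero values of these polynomials at $\Delta$ are moderate. Hence the reduction of $W$ is geometrically irreducible outside $S(M_1)$ for some moderate $M_1$. We make $M_1$ divisible by all primes up to a suitable constant. Then by the Lang--Weil estimates the twist of the reduction by a $4$-cycle has a rational point. This gives $u_0$ and $u_1$.
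\end{proof}

\section{Conic bundles}
\label{sec:conic}

\subsection{Reduction modulo norms}
\label{sec:norms}
Let $E$ be a moderate number field, let $M_0$ be a moderate even integer, and put $S=S(M_0)$. Let $\eps \in E$ be a moderate $S$-unit. We call a place $w$ {\em inert} if $w \notin S$ and $\eps$ is not a square in $E_w$. We also write $w$ for the normalised valuation at a finite place.

The next lemma is the step at which the height of the given rational point drops out.

\begin{Lemma}
\label{lem:reduce}
Let $\gamma_0 \in E$ be a non-zero $S$-integer, of any height, with even valuation at every inert place. Then there is a moderate non-zero $S$-integer $\gamma_1$, with even valuation at every inert place, such that $\gamma_1/\gamma_0$ is a square in $E_w$ for all $w \in S$.
\end{Lemma}
\begin{proof}
For $w \in S$ let $\xi_w$ be an integer power of $M_0$ with
\[ 1 \le |\gamma_0 \xi_w^2|_w \le \rho_w(M_0)^2. \]
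At a finite place $w \in S$ any number congruent to $1$ modulo $4M_0$ is a square. If $\eps$ is a square in $E$ then there are no inert places, and we apply Corollary~\ref{cor:approx}(i) with $M=4M_0^2$ and $a_w = \gamma_0\xi_w^2$.

Otherwise let $L = E(\sqrt{\eps})$, which is moderate and unramified over $E$ outside $S$. We define an id\`ele $\xi$ of $L$ as follows. Above $w \in S$ we take $\xi_w$. Above an inert place we take an element of valuation $-w(\gamma_0)/2$. Every other place splits, and at the two places above it we take $\gamma_0^{-1}$ and $1$. Then $\gamma_0 N_{L/E}(\xi)$ has absolute value $1$ outside $S$ and at least $1$ on $S$. By the product formula
\[ \|\xi\| = \|N_{L/E}(\xi)\| = \|\gamma_0 N_{L/E}(\xi)\| \ge 1. \]
So for a suitable moderate $T$, Lemma~\ref{lem:box} gives $\beta \in L$ such that
\[ \begin{array}{ll}
|\beta/\xi| \le 1 & \text{at the places outside $S$,} \\
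|\beta/\xi - 1| \le |4M_0| & \text{at the finite places in $S$,} \\
|\beta/\xi - T| \le T/2 & \text{at the infinite places.}
\end{array} \]
Put $\gamma_1 = \gamma_0 N_{L/E}(\beta)$. This is a non-zero $S$-integer, with even valuation at the inert places. The norm $N_{L/E}(\beta/\xi)$ is congruent to $1$ modulo $4M_0$ at the finite places in $S$, and is positive at the real places. So $\gamma_1/\gamma_0$ is a square at each place in $S$. Finally $|\gamma_1|_w$ is at most $\rho_w(M_0)^2$ for $w$ finite and at most $4T^2M_0^2$ for $w$ infinite. Hence $\gamma_1$ is moderate.
\end{proof}

Even valuations will not be enough for us. We remove the inert places altogether, while approximating a given target.

\begin{Lemma}
\label{lem:primitive}
Let $\gamma_1$ be as in Lemma~\ref{lem:reduce}. Let $\delta \in E^\times$ and $M$ be moderate, with $\delta/\gamma_1$ a square in $E_w$ for all $w \in S$. Then there is a moderate $T_0$ such that, for each moderate integer $T \ge T_0$, there is a moderate $S$-integer $\gamma$ that is a unit at every inert place and satisfies
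\[ \begin{array}{ll}
|\gamma-\delta|_w \le \rho_w(M)^{-1} & \text{for finite $w \in S$,} \\
|T^{-2}\gamma - \delta|_w \le M^{-1} & \text{for infinite $w$.}
\end{array} \]
\end{Lemma}
\begin{proof}
Let $M_1$ be a moderate multiple of $M_0M$ such that $\gamma_1^{\pm 1}$, $\delta/\gamma_1$ and $\eps$ are bounded by $\rho_w(M_1)$ at every place. Put $M_2 = 4M_1^3$. For $w \in S$ choose $a_w$ with $\gamma_1 a_w^2 = \delta$. For inert $w \in S(M_2)$ choose $a_w$ of valuation $-w(\gamma_1)/2$. At the remaining places of $S(M_2)$ put $a_w=0$. Let $T_0 = cM_2^2$, and let $x$ be given by Corollary~\ref{cor:approx}(i) with modulus $M_2$. Let $\mu$ be the largest divisor of $M_2$ that is an $S$-unit, and put
\[ \gamma = \gamma_1 (x^2 - \eps \mu^2). \]

If $w$ is inert and $w(\gamma_1)>0$ then $w(x^2) = -w(\gamma_1)$, and so $\gamma$ is a unit. At all other places outside $S$ both $x$ and $\gamma$ are integral. If such a place is inert then $\gamma_1$ is a unit, and so is $x^2-\eps\mu^2$, since $\eps\mu^2$ is not a square in the residue field.

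For finite $w \in S$ we have $\gamma-\delta = \gamma_1((x-a_w)(x+a_w) - \eps\mu^2)$. This has absolute value at most $\rho_w(M_1)^2/\rho_w(M_2) \le \rho_w(M)^{-1}$. At an infinite place we replace $x$ and $\mu$ by $x/T$ and $\mu/T$. Since $\mu/T \le M_2^{-1}$ the same identity gives the bound $4M_1^2/M_2 \le M^{-1}$.
\end{proof}

\subsection{Points of odd degree}

We write $(a,b)$ for the quaternion algebra, and $(a,b)_w$ for the Hilbert symbol.

\begin{Proposition}
\label{prop:odd}
Let $a,b \in k[t]$ be moderate. Suppose there exists $t_0 \in k$ with $a(t_0)b(t_0) \ne 0$ and $(a(t_0),b(t_0))$ split. Then there is a moderate $\tau$, of odd degree over $k$, with $a(\tau)b(\tau) \ne 0$ and $(a(\tau),b(\tau))$ split over $k(\tau)$.
\end{Proposition}
\begin{proof}
Choose a bounded integer $m$ with $m \ne t_0$ and $a(m)b(m) \ne 0$. We replace $a$ and $b$ by $t^{2e}a(m+1/t)$ and $t^{2e}b(m+1/t)$, where $2e$ exceeds both degrees. The new polynomials vanish at $0$, so a solution for them gives one for the old. We may thus assume that $a$ and $b$ have even degree.

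Let $f \in k[t]$ be a moderate monic squarefree polynomial of even degree $N+1$ that vanishes at all roots of $ab$. If $f(t_0)=0$ then $t_0$ is moderate and we are done, so suppose not. We write
\[ \cA = k[t]/(f) = k[\theta] = \textstyle\prod_i E_i, \qquad E_i = k(\theta_i). \]
For each root $\vartheta$ of $f$ write $a = (t-\vartheta)^{\alpha}a_1$ and $b = (t-\vartheta)^{\beta}b_1$ with $a_1(\vartheta)b_1(\vartheta) \ne 0$, and put
\[ \eps(\vartheta) = (-1)^{\alpha\beta} a_1(\vartheta)^{\beta} b_1(\vartheta)^{\alpha} \in k(\vartheta)^\times. \]

Let $S=S(M_0)$, where $M_0$ is moderate and even. We choose $M_0$ so that the roots of $f$ are $S$-integers, and their differences and the leading coefficients of $a$ and $b$ are $S$-units. Then each $\eps(\vartheta)$ is an $S$-unit. The class of the fractional ideal $(1,t_0)$ contains an integral ideal of norm at most $|d_k|^{1/2}$, and we include this norm as a factor of $M_0$. Then some scalar multiple $\ell_0$ of $t-t_0$ has coprime $S$-integer coefficients.

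Let $K/k$ be finite, let $w \notin S$ be a place of $K$, and let $\tau \in K$ with $f(\tau) \ne 0$. If $\tau$ is not integral at $w$, or $f(\tau)$ is a unit, then $a(\tau)$ and $b(\tau)$ have even valuation and so $(a(\tau),b(\tau))_w = 1$. Otherwise Hensel's lemma gives a root $\vartheta \in K_w$ of $f$ congruent to $\tau$. Then $a_1(\tau) \equiv a_1(\vartheta)$ and $b_1(\tau) \equiv b_1(\vartheta)$ are units, and so
\begin{equation}
\label{eqn:tame}
(a(\tau),b(\tau))_w = (\tau-\vartheta,\eps(\vartheta))_w.
\end{equation}
We now construct a polynomial $g$ of degree $N$ in three steps.

\medskip
\noindent{\bf Step 1: Reduction.}
We apply Section~\ref{sec:norms} to $E_i$ and $\eps(\theta_i)$. Suppose that the $S$-integer $\ell_0(\theta_i)$ has positive valuation at an inert place $w$. Since the coefficients of $\ell_0$ are coprime, its leading coefficient is a unit at $w$, and $t_0 \equiv \theta_i$. By~\eqref{eqn:tame} with $K=E_i$ and $\tau=t_0$, the valuation is even. So Lemma~\ref{lem:reduce} applies to $\ell_0(\theta_i)$ for each $i$. We obtain $\zeta = (\zeta_i) \in \cA^\times$ such that $\zeta/\ell_0(\theta)$ is a square in $\cA \otimes k_v$ for all $v \in S$. Each $\zeta_i$ is a moderate $S$-integer with even valuation at the inert places.

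\medskip
\noindent{\bf Step 2: The places in $S$.}
Let $u$ be the vector of coefficients of a polynomial $g = g_N t^N + \ldots + g_0$. Let $y$ consist of linear polynomials $\ell_1,\ldots,\ell_N$, elements $\xi_1,\ldots,\xi_N$ of $\cA$, and a scalar $y_0$. Written out in the power basis, the equations
\[ g = \ell_1 \cdots \ell_N, \qquad \ell_j(\theta) = \zeta \xi_j^2, \qquad y_0 \, g_N \, N_{\cA/k}(g(\theta)) = 1 \]
form a moderate system over $k$. For $v \in S$ there is a solution over $k_v$ in which the $\ell_j$ are close to $\ell_0$ and have distinct roots. The Jacobian with respect to $y$ has full rank there. Indeed it is block triangular, multiplication of coprime polynomials is a submersion, and $2\zeta\xi_j$ and $g_N N_{\cA/k}(g(\theta))$ are invertible. So $\Omega_v \ne \emptyset$.

Any $g \in \Omega_v$ has degree $N$, is coprime to $f$, and splits over $k_v$. Since $N$ is odd, $g(\theta)/\zeta$ is a square. Let $\tau$ be the root of $\ell_j$. Since $\deg a$ is even, $a(\tau)$ is equal modulo squares to the leading coefficient of $a$ times
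\[ \textstyle\prod_i N_{E_i/k}(\ell_j(\theta_i))^{\alpha_i}, \]
where $\alpha_i$ is the multiplicity of $\theta_i$ in $a$. The same holds for $t_0$ and $\ell_0$. Hence $a(\tau)/a(t_0)$, and likewise $b(\tau)/b(t_0)$, is a square in $k_v$. It follows that
\begin{equation}
\label{eqn:good}
(a(\tau),b(\tau))_v = 1 \quad \text{ for every root $\tau$ of $g \in \Omega_v$.}
\end{equation}
Let $g_* \in k[t]$ and $M$ be given by Proposition~\ref{prop:balls}.

\medskip
\noindent{\bf Step 3: Interpolation.}
Every polynomial $g$ of degree at most $N$ satisfies
\[ g(t) = \sum_{f(\vartheta)=0} g(\vartheta) \frac{f(t)}{(t-\vartheta)f'(\vartheta)}. \]
The polynomials $f(t)/((t-\vartheta)f'(\vartheta))$ have $S$-integral coefficients, bounded at every place by $\rho_w(M')$ for some moderate $M'$. We apply Lemma~\ref{lem:primitive} in each $E_i$, with $\gamma_1=\zeta_i$, target $\delta = g_*(\theta_i)$, modulus $(N+1)MM'$, and a value of $T$ common to all $i$. Let $g \in k[t]$ be the polynomial of degree at most $N$ that takes the resulting values at the $\theta_i$. Then $g$ is moderate with $S$-integral coefficients, and $g(\theta_i)$ is a unit at every inert place of $E_i$. Moreover $g \in \Omega_v$ for finite $v \in S$, and $T^{-2}g \in \Omega_v$ for infinite $v$.

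\medskip
In particular $g$ has odd degree and is coprime to $f$. Let $\tau$ be a root of an irreducible factor of odd degree. Then $\tau$ is moderate. We check that $(a(\tau),b(\tau))_w=1$ at every place $w$ of $K = k(\tau)$. For $w \in S$ this follows from~\eqref{eqn:good}. For $w \notin S$ we may suppose that $\tau$ is congruent to a root $\vartheta \in K_w$ of $f$. This root defines an embedding $E_i \to K_w$ for some $i$, and hence a place of $E_i$. Since $g(\vartheta) \equiv g(\tau) = 0$, that place is not inert. So $\eps(\vartheta)$ is a square in $K_w$ and the symbol~\eqref{eqn:tame} is trivial. The proposition now follows by the Hasse--Minkowski theorem.
\end{proof}

\begin{Corollary}
\label{cor:odd}
Let $\Phi_t$ be a moderate ternary quadratic form with coefficients in $k[t]$. Suppose $\Phi_{t_0}$ is non-degenerate and isotropic for some $t_0 \in k$. Then there is a moderate $\tau$ of odd degree over $k$ such that $\Phi_\tau$ is non-degenerate and has a moderate non-trivial zero over $k(\tau)$.
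\end{Corollary}
\begin{proof}
By completing the square we find moderate $a,b \in k[t]$ such that, over $k[t,1/ab]$, the form $\Phi_t$ is equivalent to a unit multiple of $x_1^2-ax_2^2-bx_3^2$. (Denominators are dealt with by multiplying $a$ by a square.) If $a(t_0)b(t_0)=0$ then $t_0$ is moderate and we take $\tau=t_0$. Otherwise we take $\tau$ from Proposition~\ref{prop:odd}. We then apply Theorem~\ref{thm:vaaler} over $k(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
If the given point lies on a singular fibre, or on the fibre $s=0$, then that fibre is moderate and we apply Theorem~\ref{thm:vaaler}. Otherwise we apply Corollary~\ref{cor:odd} followed by Lemma~\ref{lem:odd}.
\end{proof}

\section{Pairs of quadratic forms}
\label{sec:pairs}

Let $Q_1$ and $Q_2$ be as in Theorem~\ref{thm:pairs}, and let $X \subset \PP^{n-1}$ be the variety they define. We assume $X(k) \ne \emptyset$. A {\em member} is a form $sQ_1+tQ_2$ with $(s:t) \in \PP^1(\kbar)$. It is {\em rational} if $(s:t) \in \PP^1(k)$. Put
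\[ D(s,t) = \det(sQ_1+tQ_2). \]
Given a rational member $Q$, we write $Q'$ for one of $Q_1,Q_2$ corresponding to a different point of $\PP^1$.

\subsection{Degenerate pencils}

\begin{Lemma}
\label{lem:sing}
If $D=0$, or some $k$-point of $X$ lies in the kernel of a rational member, then $X$ has a moderate $k$-point.
\end{Lemma}
\begin{proof}
Suppose $D=0$. Let $Q$ be a member of maximal rank with $s$ and $t$ bounded integers, and let $x \ne 0$ be a moderate vector in its kernel. Then $Q'(x)=0$, since otherwise $Q+tQ'$ would have larger rank for general $t$.

If $D \ne 0$ then the member $Q$ in question corresponds to a root of $D$, and so may be taken moderate. We apply Theorem~\ref{thm:vaaler} to $Q'$ on $\ker Q$.
\end{proof}

From now on we exclude these cases. So $D \ne 0$, and the gradients of $Q_1$ and $Q_2$ are independent at every $k$-point of $X$. A member of corank $e$ gives a root of $D$ of multiplicity at least $e$. Hence any member of rank less than $n/2$ is rational. If $n=8$ then, the pair being non-singular, $D$ has distinct roots and every member has rank at least $7$.

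\begin{Lemma}
\label{lem:dense}
Suppose no member has rank at most $2$. Then $X$ is geometrically integral and lies in no hyperplane, and $X(k_v)$ is Zariski dense for every $v$.
\end{Lemma}
\begin{proof}
Let $Q$ be a non-degenerate rational member. By the Klein--Nagata theorem $\kbar[x_1,\ldots,x_n]/(Q)$ is a unique factorisation domain. Our hypothesis says that $Q'$ is irreducible in this ring. So the ideal $(Q,Q')$ is prime, and it contains no linear form. The last statement holds since $X$ has a smooth $k$-point.
\end{proof}

\begin{Proposition}
\label{prop:corank}
If some rational member has corank at least $3$ then $X$ has a moderate $k$-point.
\end{Proposition}
\begin{proof}
Let $Q$ be a rational member of least rank, which we may take to be moderate. If $\rank Q \le 2$ then its zeros in $k^n$ form at most two moderate subspaces, and we apply Theorem~\ref{thm:vaaler} to $Q'$. Otherwise Lemma~\ref{lem:dense} applies.

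The form $Q'$ is anisotropic on $V = \ker Q$. So $k^n = V \oplus W$, where $W$ is the orthogonal complement for $Q'$. The given $k$-point shows that $Q$ is isotropic on $W$. By Theorem~\ref{thm:vaaler} there are moderate co-ordinates on $W$ with $Q = w_1w_2 - \psi(w_3,w_4,\ldots)$. Put $w(u) = (1,\psi(u),u)$ and consider the equation
\[ Q'(y) + Q'(w(u)) = 0, \qquad y \in V. \]
By Lemma~\ref{lem:dense} it has a solution with $y \ne 0$ over every $k_v$. So $\Omega_v \ne \emptyset$. Since $\dim V \ge 3$, there is a moderate $M_0$ such that $Q'$ is isotropic on $V \otimes k_v$ for all $v \notin S(M_0)$. Let $u_*$ be given by Proposition~\ref{prop:balls}. On the moderate subspace spanned by $V$ and $w(u_*)$, the form $Q$ vanishes and $Q'$ is isotropic at every place. We conclude by Hasse--Minkowski and Theorem~\ref{thm:vaaler}.
\end{proof}

For the rest of this section we may therefore assume that
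\begin{equation}
\label{eqn:hyp}
\text{every rational member has rank at least $7$.}
\end{equation}
Then every member has rank at least $5$, and at least $7$ if $n=8$.

\subsection{Finding a conic}

\begin{Lemma}
\label{lem:plane}
There is a moderate non-degenerate rational member $Q$ that vanishes on a moderate subspace $\Pi \subset k^n$ of dimension $3$.
\end{Lemma}
\begin{proof}
Let $u$ be a scalar, and let $y$ consist of six vectors and a scalar $y_0$. We impose the equations that $y_0D(1,u)=1$, and that the Gram matrix of the six vectors for $Q_1+uQ_2$ is that of three hyperbolic planes. The Jacobian with respect to $y$ has full rank at every solution. So $\Omega_v$ is the set of $u$ for which $Q_1+uQ_2$ is non-degenerate of Witt index at least $3$ over $k_v$. This is an open condition on $\PP^1(k_v)$, so omitting the member $Q_2$ does no harm.

We claim $\Omega_v \ne \emptyset$ for all $v$. This is clear if $v$ is complex. Suppose it fails at a real place. Then the circle of forms $Q_1\cos\phi + Q_2 \sin\phi$ is covered by two closed sets: the forms with at most two positive eigenvalues, and those with at most two negative eigenvalues. These sets are swapped by negation, so both are non-empty. By connectedness they meet. This gives a member of rank at most $4$, a contradiction.

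Now let $v$ be finite. If $n \ge 9$ then every non-degenerate form over $k_v$ has Witt index at least $3$, and we put $M_0=2$. If $n=8$ then the claim is Theorem~\ref{thm:known}(iii). In this case we choose a moderate even $M_0$ so that, outside $S(M_0)$, the coefficients are integral and the discriminant of $D$ is a unit. At such a place each member, scaled so that $(s,t)$ is primitive, has reduction of rank at least $7$. It therefore contains three hyperbolic planes.

Let $u_*$ be given by Proposition~\ref{prop:balls}. Then $Q = Q_1+u_*Q_2$ is non-degenerate, and has Witt index at least $3$ at every place, hence also over $k$. Theorem~\ref{thm:vaaler} provides $\Pi$.
\end{proof}

Let $q$ be the restriction of $Q'$ to $\Pi$. If $q$ is degenerate then its kernel gives a moderate point of $X$. So suppose it is non-degenerate, and let $\langle\,,\rangle$ be the symmetric bilinear form with $\langle x,x\rangle = q(x)$. Let $U$ be the orthogonal complement of $\Pi$ for $Q'$. For $x \in \Pi$ and $u \in U$ we have
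\begin{equation}
\label{eqn:normal}
Q'(x+u) = q(x) + B(u), \qquad Q(x+u) = \langle x,\la u\rangle + R(u),
\end{equation}
where $B$ and $R$ are quadratic forms and $\la : U \to \Pi$ is linear. All of these are moderate. Since $Q$ is non-degenerate, $\la$ is surjective and $R$ is non-degenerate on $\ker\la$, which has dimension $n-6$. We put
\[ A(u) = q(\la u), \qquad \Delta = R^2 + AB, \qquad P_\tau = B + 2\tau R - \tau^2 A. \]
Since $(Q'+2\tau Q)(x+u) = q(x+\tau\la u) + P_\tau(u)$ we have
\begin{equation}
\label{eqn:rank}
\rank(Q'+2\tau Q) = 3 + \rank P_\tau.
\end{equation}

\begin{Lemma}
\label{lem:irred}
The quartic form $\Delta$ is absolutely irreducible.
\end{Lemma}
\begin{proof}
Over $\kbar$ we choose co-ordinates $y_0,y_1,y_2,z_1,\ldots,z_{n-6}$ on $U$ such that $A = y_0y_2-y_1^2$ and $R = R_1(y)+R_2(z)$, with $R_2$ non-degenerate. The substitution $y = (\alpha^2,\alpha\beta,\beta^2)$ defines a ring homomorphism $\varphi$ to $\kbar[\alpha,\beta,z]$ with kernel $(A)$. We give $\alpha$ and $\beta$ weight $1$ and the $z_i$ weight $2$.

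Suppose $\Delta = G_1G_2$ where $G_1$ and $G_2$ are forms of positive degree. Then $\varphi(G_1)\varphi(G_2) = \varphi(R)^2 \ne 0$. Suppose first that both factors are scalar multiples of $\varphi(R)$. After rescaling we have $G_i = R+\mu_iA$, and so
\[ B = (\mu_1+\mu_2)R + \mu_1\mu_2A. \]
The forms $A$, $B$, $R$ are defined over $k$, and $A$ and $R$ are linearly independent. Hence $\tau = -(\mu_1+\mu_2)/2$ belongs to $k$. But $P_\tau$ is a multiple of $A$. By~\eqref{eqn:rank} this contradicts~\eqref{eqn:hyp}.

It follows that $\varphi(R)$ is reducible. Its factors are weighted homogeneous, so putting $\alpha=\beta=0$ shows that $R_2$ is reducible. Therefore $n=8$, and we may take $R_2=z_1z_2$ and $\varphi(R) = (z_1+h_1)(z_2+h_2)$ with $h_i \in \kbar[\alpha,\beta]$. Since $\varphi(R)$ has no terms of degree $1$ in $z$ we have $h_1=h_2=0$. Hence $R = z_1z_2+\nu A$ for some $\nu \in \kbar$, and
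\[ \Delta = z_1^2z_2^2 + AP_\nu, \qquad P_{\nu+\sigma} = P_\nu + 2\sigma z_1z_2 - \sigma^2A. \]
Up to scaling and symmetry two cases remain. If $\varphi(G_1) = z_1$ then $G_1=z_1$ divides $P_\nu$, and so $\rank P_\nu \le 2$. If $\varphi(G_i) = z_i^2$ for $i=1,2$ then $G_i = z_i^2+\mu_iA$, and so
\[ P_\nu = \mu_2z_1^2+\mu_1z_2^2+\mu_1\mu_2A. \]
Taking $\sigma^2=\mu_1\mu_2$ gives $\rank P_{\nu+\sigma} \le 2$. In both cases~\eqref{eqn:rank} gives a member of rank at most $5$, which is impossible when $n=8$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pairs}}
For $u \in U$ with $(\la u,R(u)) \ne (0,0)$ we put
\[ \Pi_u = \{ x+su : x \in \Pi, \ \langle x,\la u\rangle + sR(u) = 0 \}. \]
This subspace has dimension $3$ and depends only on the line spanned by $u$. By~\eqref{eqn:normal} the form $Q$ vanishes on it. So $Q'$ cuts out a conic $C_u \subset X$. It is the section of $q(x)+B(u)s^2=0$ by the hyperplane above, and so its discriminant is $\Delta(u)$ up to a unit.

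Consider the system
\[ q(x)+B(u) = 0, \qquad \langle x,\la u\rangle + R(u) = 0, \]
with $x$ in the role of $y$. At any solution we have
\[ \Delta(u) = \langle x,\la u\rangle^2 - q(x)q(\la u). \]
So if $\Delta(u) \ne 0$ then $x$ and $\la u$ are linearly independent, and the Jacobian with respect to $x$ has rank $2$. There are such solutions over $\kbar$, since for general $u$ the conic $C_u$ is smooth and $\Pi_u \ne \Pi$. By Lemma~\ref{lem:dense} it follows that $\Omega_v \ne \emptyset$ for all $v$.

Choose a moderate $M_0$ so that $q$ is isotropic at every place outside $S=S(M_0)$. Let $u_*$ and $M$ be given by Proposition~\ref{prop:balls}, and $M_1$ by Lemmas~\ref{lem:hilbert} and~\ref{lem:irred}. Let $v_1$ be a place dividing $MM_1+1$. By Corollary~\ref{cor:approx}(ii) there are moderate $u_0,u_1 \in U$ that reduce at $v_1$ to the vectors in Lemma~\ref{lem:hilbert}, and such that $u_0 \in \Omega_v$ for all $v \in S$. Then $\Delta(u_0+tu_1)$ is an irreducible quartic over $k$.

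Let $\Lambda \cong \PP^1$ be the line through $u_0$ and $u_1$. A common zero of $\la$ and $R$ on $\Lambda$ would be a repeated root of $\Delta$, so there is none. Hence the conics $C_u$ for $u \in \Lambda$ form a smooth conic bundle $Y \to \Lambda$, with four singular fibres, all conjugate. If $v \in S$ then $C_{u_0}$ has a $k_v$-point. If $v \notin S$ then $q$ has a non-trivial zero $x$ over $k_v$, and this lies on $C_u$ where $u \in \Lambda(k_v)$ is chosen with $\langle x,\la u\rangle = 0$. So $Y$ is everywhere locally soluble. By Theorem~\ref{thm:known}(ii) the conic $C_u$ has a $k$-point for some $u \in \Lambda(k)$.

The form $R$ does not vanish identically on $\Lambda$, since $\Delta$ is irreducible there. If $u=u_1$ or $R(u)=0$ then $\Pi_u$ is moderate, and we are done by Theorem~\ref{thm:vaaler}. Otherwise we put $u(t)=u_0+tu_1$ and
\[ \Phi_t(x) = R(u(t))^2 q(x) + \langle x,\la u(t)\rangle^2 B(u(t)). \]
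This form has determinant $\det(q) R(u(t))^4\Delta(u(t))$. Where $R(u(t)) \ne 0$ it is the pullback of $Q'$ by the isomorphism
\[ \Pi \to \Pi_{u(t)} \,; \quad x \mapsto R(u(t))x - \langle x,\la u(t)\rangle u(t). \]
So Corollary~\ref{cor:odd} applies, and gives a moderate point of $X$ over an extension of odd degree. By Lemma~\ref{lem:odd} there is a moderate point in $X(k)$. \qed

\section{Examples}

\begin{Example}
Let $k$ be totally imaginary. By \cite{CTSS} any two quadratic forms in nine variables over $k$ have a common non-trivial zero. Given a pair in $n \ge 9$ variables we may set all but nine of them to zero. So every such pair has a common non-trivial zero of height at most $H^C$, where $C$ depends only on $[k:\Q]$.
\end{Example}

\begin{Example}
Over $\Q$ the exponent must grow with $n$. Let $m \ge 2$ be an integer and put
\[ Q_1 = x_1^2 - \sum_{i=2}^n (x_i - mx_{i-1})^2, \qquad Q_2 = x_2x_4-x_3^2. \]
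The first form is Kneser's example, from the addendum to \cite{Cassels}. We may take $H = m^2+1$. There is a common zero with $x_1=1$ and $x_i = (m+1)m^{i-2}$ for $i \ge 2$. Any non-trivial zero of $Q_1$ has $x_1 \ne 0$ and $|x_i-mx_{i-1}| \le |x_1|$. By induction $|x_n/x_1| \ge (m-1)^{n-1}$. Letting $m \to \infty$ shows that $C \ge (n-1)/2$ in Theorem~\ref{thm:pairs}.
\end{Example}

\end{document}
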